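\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tor}{\mathcal T^d}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\hs}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp local well-posedness of the compressible FENE dumbbell model}
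\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Navier--Stokes equations on the torus of dimension $d=2,3$, coupled to the Fokker--Planck equation for FENE dumbbells, with or without centre-of-mass diffusion. In the Maxwellian-weighted scale $H^s\times H^s\times H^s(L^2_M)$, the system is locally well-posed for $s>d/2$ and ill-posed for $0\le s\le d/2$. It is also ill-posed in the critical Besov spaces with this weight. Without the weight we reach the whole subcritical range: for every $\alpha\in(0,1)$ we construct solutions with density in $C^\alpha$, momentum in $C^{\alpha-1}$ and a measure-valued configuration distribution. In the absence of centre-of-mass diffusion these solutions are unique and stable.
\end{abstract}

\maketitle

\section{Introduction}

A dilute polymer solution can be modelled as a Newtonian solvent carrying elastic dumbbells. In Warner's finitely extensible nonlinear elastic (FENE) model \cite{Wa}, a logarithmic potential of strength $b>0$ confines the vector $q$ joining the two beads to a ball. We rescale $q$, time and the unknowns so that this ball is the unit ball $B\subset\R^d$ and the diffusivity in $q$ is one. Put
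\[
k=\frac b2,\qquad w(q)=1-|q|^2,\qquad M=\frac{w^k}{\int_Bw^k\dd q},\qquad \mathsf T(q)=\frac{2k\,q\otimes q}{w(q)} .
\]
The density $\varrho(t,x)$, the velocity $u(t,x)$ and the configuration distribution $\psi(t,x,q)$ solve
\begin{align}
\partial_t\varrho+\Div(\varrho u)&=0,\label{mass}\\
\partial_t(\varrho u)+\Div(\varrho u\otimes u)+\nabla p(\varrho)&=\Div\mathbb S(\nabla u)+\Div\T(\psi)+\varrho f,\label{mom}\\
\partial_t\psi+\Div(u\psi)&=\eps\Delta\psi-\Div_q\big((\nabla u)q\psi\big)+\Div_q\Big(M\nabla_q\frac\psi M\Big)\label{FP}
\end{align}
for $x$ in the torus $\tor$, $d\in\{2,3\}$, with zero flux through $\partial B$. The elastic and viscous stresses are
\[
\T(\psi)=\int_B\mathsf T\,\psi\dd q,\qquad \mathbb S(Z)=\mu^S\Big(Z+Z^\top-\frac2d(\operatorname{tr}Z)I\Big)+\mu^B(\operatorname{tr}Z)I ,
\]
with $\mu^S>0$ and $\mu^B\ge0$. The pressure $p$ is any smooth function on $(0,\infty)$, for instance the isentropic law, and $\eps\ge0$ is the centre-of-mass diffusion coefficient. The constant state $(1,0,M)$ is an equilibrium when $f=0$.

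For incompressible solvents, the local theory of dumbbell models goes back to Renardy \cite{Re}. The stochastic formulation was used by Jourdain, Leli\`evre \& Le Bris \cite{JLL} and by E, Li \& Zhang \cite{ELZ}. Masmoudi \cite{Ma} proved local well-posedness of the FENE model in Maxwellian-weighted spaces for all $b>0$, and Luo \& Yin \cite{LY} worked in Besov spaces. Global weak solutions for $\eps=0$ were constructed in \cite{Ma2}.

In the compressible case, Barrett \& S\"uli \cite{BS} obtained global weak solutions for $\eps>0$. The closest work to ours is that of Breit \& Mensah \cite{BM}. They proved local existence and uniqueness for \eqref{mass}--\eqref{FP} in $H^s\times H^s\times H^s(L^2_M)$, for integers $s>\frac d2+2$, $b>2$ and $\eps\ge0$. Luo, Luo \& Yin \cite{LLY1,LLY2} reached $s>\frac d2+1$ near equilibrium, for a variant with $\eps=0$ and transport term $u\cdot\nabla\psi$. Luo, Meng \& Yin \cite{LMY} treated certain large data in an $H^2$ framework; see also \cite{GWYY}. Without polymers much less regularity is needed. The system is then well-posed in the scaling-critical spaces $B^{d/r}_{r,1}\times B^{d/r-1}_{r,1}$, $1\le r<2d$, by Danchin \cite{Da} and Guo, Yang \& Zhang \cite{GYZ}.

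This paper determines how much of that gap can be closed. We prove Hadamard well-posedness in the spaces of \cite{BM} for all real $s>\frac d2$ and all $b>0$, uniformly in $\eps\ge0$ (Theorem \ref{thm:sob}). For $b>2$ we show that this fails for every $0\le s\le\frac d2$, and also in the critical Besov spaces (Theorem \ref{thm:ill}). Thus the weighted theory stops one derivative above the scaling exponent $\frac d2-1$ of the velocity. Finally, by giving up the weight, we reach all velocities above the scaling exponent (Theorem \ref{thm:rough}).

The strategy is as follows. Energy estimates in $L^2_M$ cost a factor $\exp(c\int\|\nabla u\|_\infty^2\dd t)$. They prove Theorem \ref{thm:sob}, but they are useless when $\nabla u$ is merely integrable in time. This is a real obstruction: a strain rate $D$ acting for a time $t$ sweeps the dumbbells within distance $Dt$ of $\partial B$ into a layer of width $1/D$, where $M$ is very small. For rough velocities we therefore follow single dumbbells. The key estimate, \eqref{d3} below, says that the stress along a trajectory is a Lipschitz function of the velocity gradient \emph{in $L^1$ in time}, with a small constant. It is a stochastic analogue of the $W^{1,1}$-Lipschitz property of the play operator in hysteresis \cite{BKS}. We combine it with Lagrangian coordinates, as in \cite{Da}, and with Schauder estimates for $L^1(0,T)$-valued functions. Uniqueness is proved in $L^r$ with $r$ slightly larger than one. The same estimates control the solutions that exhibit ill-posedness.

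\section{Preliminaries and main results}

\subsection{Notations}
We take $\tor=\R^d/\mathbb Z^d$. Differential operators without a subscript act in space, $(\nabla u)_{ij}=\partial_ju_i$, and $\mathcal Lu=\Div\mathbb S(\nabla u)$. We write $\Lambda^\sigma=(1-\Delta)^{\sigma/2}$. Matrices carry the operator norm. Constants hidden in $\lesssim$ may depend on $d,b,p,\mu^S,\mu^B$, on the exponents in use and on the bound $R$ for the data.

\subsection{Function spaces}
The weighted spaces on $B$ have the norms
\[
\|\psi\|_{L^2_M}^2=\int_B\frac{\psi^2}M\dd q,\qquad \|\psi\|_{H^1_M}^2=\|\psi\|_{L^2_M}^2+\int_BM\Big|\nabla_q\frac\psi M\Big|^2\dd q .
\]
The set $MC^\infty(\overline B)$ is dense in $H^1_M$, as one sees by dilating and mollifying $\psi/M$. We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\tor)$ or of $H^\sigma(\tor;L^2_M)$, and $\tn\cdot_\sigma$ for that of $H^\sigma(\tor;H^1_M)$.

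Let $\sigma\ge s>\frac d2$. We use the classical product laws
\begin{equation}\label{prod}
\begin{gathered}
\|gh\|_0\lesssim\|g\|_{r_1}\|h\|_{r_2}\quad(r_1,r_2\ge0,\ r_1+r_2>\tfrac d2),\\
\|gh\|_r\lesssim\|g\|_s\|h\|_r\quad(0\le r\le s),\qquad \|gh\|_\sigma\lesssim\|g\|_s\|h\|_\sigma+\|g\|_\sigma\|h\|_s .
\end{gathered}
\end{equation}
For $0<\delta<\min\{1,s-\frac d2\}$ and $s-1\le r\le s$ we also have (compare \cite{FMRR})
\begin{equation}\label{comm}
\|[\Lambda^\sigma,u\cdot\nabla]h\|_0\lesssim\|u\|_{s+1}\|h\|_\sigma+\|u\|_{\sigma+1}\|h\|_s,\qquad
\|[\Lambda^r,g]h\|_0\lesssim\|g\|_s\|h\|_{r-\delta}.
\end{equation}
To see this, apply the first law in \eqref{prod} to the moduli of the Fourier coefficients and use
\[
|\langle\xi\rangle^\sigma-\langle\eta\rangle^\sigma|\,|\eta|\lesssim\langle\xi-\eta\rangle\langle\eta\rangle^\sigma+\langle\xi-\eta\rangle^{\sigma+1},\qquad
|\langle\xi\rangle^r-\langle\eta\rangle^r|\lesssim\langle\xi-\eta\rangle^\delta\langle\eta\rangle^{r-\delta}+\langle\xi-\eta\rangle^r .
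\]
In \eqref{prod} and \eqref{comm}, one factor may take values in a Hilbert space. The next inequality is a form of one in \cite{Ma}; see also \cite{LLY1}.

\begin{lemma}\label{lem:hardy}
For $b>0$ we have $(\int_B|\psi|w^{-1}\dd q)^2\lesssim\|\psi\|_{L^2_M}\|\psi\|_{H^1_M}$. Consequently $\|\T(\psi)\|_\sigma^2\lesssim\|\psi\|_\sigma\tn\psi_\sigma$.
\end{lemma}
\begin{proof}
Let $g=\psi/M$ be smooth. Multiplying $\Div_q(qw^k)=(d+2k)w^k-2kw^{k-1}$ by $g^2$ gives $\int w^{k-1}g^2\lesssim\int w^k(g^2+|g||\nabla_qg|)$. Since $\int w^{k-1}<\infty$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

For $0<\alpha<1$, let $[\cdot]_\alpha$ be the H\"older seminorm on $\tor$. The space $C^{\alpha-1}=B^{\alpha-1}_{\infty,\infty}$ consists of the distributions $c+\Div G_0$ with $c$ constant and $G_0\in C^\alpha$. For functions on $(0,T)\times\tor$ we put
\[
\hs G=\sup_{y\ne y'}\frac1{|y-y'|^\alpha}\int_0^T|G(t,y)-G(t,y')|\dd t .
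\]
Finally, $\M$ is the set of finite nonnegative measures on the open ball $B$, with the distance induced by $\|\nu\|_*=\sup\{\int\varphi\dd\nu:\|\varphi\|_{W^{1,\infty}(B)}\le1\}$.

\subsection{Main results}

\begin{definition}\label{def:strong}
Let $s>\frac d2$. A triple $(\varrho,u,\psi)$ is a \emph{strong solution of index $s$} on $[0,T]$ if
\begin{itemize}
\item[(a)] $\varrho\in C([0,T];H^s)$ and $\varrho>0$;
\item[(b)] $u\in C([0,T];H^s)\cap L^2(0,T;H^{s+1})$;
\item[(c)] $\psi\in C([0,T];H^s(\tor;L^2_M))\cap L^2(0,T;H^s(\tor;H^1_M))$;
\item[(d)] \eqref{mass}--\eqref{FP} hold in distributions in $(t,x)$, where \eqref{FP} is tested in $q$ against $\phi/M$, $\phi\in H^1_M$, and integrated by parts without boundary terms.
\end{itemize}
We write $\|\cdot\|_{Y^s}$ for the norm of the space in (a)--(c).
\end{definition}

\begin{theorem}\label{thm:sob}
Let $s>\frac d2$, $b>0$ and $R\ge1$. There are $T,C>0$, independent of $\eps\ge0$, such that all data with
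\[
\varrho_0\ge1/R,\qquad\|\varrho_0\|_s+\|u_0\|_s+\|\psi_0\|_s+\|f\|_{L^2(0,1;H^{s-1})}\le R
\]
give rise to a unique strong solution of index $s$ on $[0,T]$, and $\|(\varrho,u,\psi)\|_{Y^s}\le C$. The solution depends continuously, in $Y^s$, on the data and on $\eps\in[0,\infty)$. If $\psi_0\ge0$, then $\psi\ge0$. If the data have one more derivative, then the solution has index $s+1$.
\end{theorem}

The range of $s$ is optimal.

\begin{theorem}\label{thm:ill}
Let $0\le s\le\frac d2$, $b>2$, $\eps\ge0$ and $f=0$. For any $\delta,T,N>0$ there is a datum, smooth in $x$, with
\[
\varrho_0=1,\qquad\psi_0\ge0,\qquad\|u_0\|_s+\|\psi_0-M\|_s\le\delta,
\]
for which no strong solution on $[0,T]$, of any index, satisfies $\sup_{t\le T}\|\psi(t)\|_s\le N$. Moreover:
\begin{itemize}
\item[(a)] if $s<\frac d2$, then $\psi_0$ can be taken independent of $x$;
\item[(b)] if $s=0$ and $r\in[1,\infty)$ is given, one can take $\psi_0=M$ and require also $\|u_0\|_{B^{d/r-1}_{r,1}}\le\delta$.
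\end{itemize}
\end{theorem}

By (a), spatial smoothness of $\varrho_0$ and $\psi_0$ cannot compensate for a velocity below $H^{d/2}$. By (b), the theory of \cite{Da,GYZ} has no analogue with $\psi\in B^{d/r}_{r,1}(L^2_M)$, even near equilibrium. To go further we change the class of solutions.

\begin{definition}\label{def:rough}
Let $f=0$. A triple $(\varrho,u,\psi)$ is a \emph{rough solution} on $[0,T]$ with datum $(\varrho_0,m_0,\psi_0)$ if
\begin{itemize}
\item[(a)] $\varrho\in C([0,T]\times\tor)$ and $\varrho>0$;
\item[(b)] $u\in L^1(0,T;C^1)$ and $t^{1/2}\|u(t)\|_\infty+t\|\nabla u(t)\|_\infty\le Ct^\vartheta$ for some $C,\vartheta>0$;
\item[(c)] $\psi\in C([0,T]\times\tor;\M)$, $\psi(0)=\psi_0$ and $\T(\psi)\in L^1((0,T)\times\tor)$;
\item[(d)] \eqref{mass} and \eqref{mom} hold in distributions with $(\varrho,\varrho u)|_{t=0}=(\varrho_0,m_0)$, and for $\varphi\in C^2(\tor\times\overline B)$,
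\[
\ddt\iint\varphi\dd\psi\dd x=\iint\Big(u\cdot\nabla\varphi+\eps\Delta\varphi+\Big((\nabla u)q-\frac{2kq}w\Big)\cdot\nabla_q\varphi+\Delta_q\varphi\Big)\dd\psi\dd x .
\]
\end{itemize}
\end{definition}

A strong solution of index larger than $\frac d2+1$ with $\psi\ge0$ and $f=0$ is a rough solution. This follows from an integration by parts in $q$, which Lemma \ref{lem:hardy} and density justify. Given $\alpha\in(0,1)$, $\gamma\in(0,1]$ and $R\ge1$, we consider data with
\begin{equation}\label{H}
\varrho_0\ge1/R,\qquad\|\varrho_0\|_{C^\alpha}+\|m_0\|_{C^{\alpha-1}}+\|\psi_0\|_{C^\alpha(\tor;\M)}+\sup_x\int_Bw^{-\gamma}\dd\psi_0(x)\le R .
\end{equation}

\begin{theorem}\label{thm:rough}
Let $b>2$, $\eps\ge0$ and $f=0$. There is $T>0$ such that every datum satisfying \eqref{H} has a rough solution on $[0,T]$. If $\eps=0$, then in addition:
\begin{itemize}
\item[(a)] it is the only rough solution with this datum;
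\item[(b)] $(\varrho,\varrho u,\psi)(t)$ is bounded in $C^\alpha\times C^{\alpha-1}\times C^\alpha(\tor;\M)$ on $[0,T]$;
\item[(c)] if data satisfying \eqref{H} converge in $C(\tor)\times\mathcal D'\times C(\tor;\M)$, then $\varrho$ and $\psi$ converge uniformly and $u$ converges in $L^1(0,T;C^1)$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{H} holds, for suitable $\alpha,\gamma,R$, whenever $(\varrho_0,u_0,\psi_0)\in H^s\times H^{s-1}\times H^s(L^2_M)$ with $s>\frac d2$, $\varrho_0>0$, $\psi_0\ge0$ and $m_0=\varrho_0u_0$. So every Sobolev exponent of the velocity above $\frac d2-1$ is covered. Dirac masses $\psi_0(x)=\delta_{q_0(x)}$ with $q_0\in C^\alpha(\tor;B)$ are also allowed. We do not prove uniqueness of rough solutions when $\eps>0$, and we do not treat the scaling-critical case of the unweighted theory.
\end{remark}

Rough solutions are studied in Lagrangian coordinates. For $v\in L^1(0,T;C^1)$ put
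\[
X_t(y)=y+\int_0^tv(\tau,y)\dd\tau,\qquad Z=\nabla v,\qquad F=\nabla X,\qquad J=\det F .
\]
If $|F-I|\le\frac12$, then $X_t$ is a diffeomorphism, and $u=v\circ X^{-1}$ satisfies $(\nabla u)\circ X=ZF^{-1}$. For velocities as in Definition \ref{def:rough}(b), equation \eqref{mass} means $\varrho\circ X=\varrho_0/J$. Using the test functions $\varphi\circ X^{-1}$ for $t>0$, we see that \eqref{mom} is equivalent to
\begin{equation}\label{L}
\varrho_0\partial_tv-\mathcal Lv=\Div G,\qquad \varrho_0v|_{t=0}=m_0,
\end{equation}
where
\begin{equation}\label{G}
G=\mathcal Q(F)Z+\big(\T(\psi)\circ X-p(\varrho_0/J)I\big)JF^{-\top},\qquad \mathcal Q(F)Z=\mathbb S(ZF^{-1})JF^{-\top}-\mathbb S(Z).
\end{equation}
The two initial conditions agree because $\int\varrho_0v\cdot(\varphi\circ X_t-\varphi)\dd y=O(t^{2\vartheta})$. Note that $\mathcal Q$ is smooth and $\mathcal Q(I)=0$.

\section{Solving the fluid system}

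In this section the stress is given. For Sobolev data we write \eqref{mom} as
\begin{equation}\label{vel}
\partial_tu+u\cdot\nabla u=\varrho^{-1}\big(\mathcal Lu-\nabla p(\varrho)+\Div\T\big)+f,
\end{equation}
and we use the norm $|u|_\sigma^2=\|u\|_0^2-\langle\mathcal L\Lambda^{\sigma-1}u,\Lambda^{\sigma-1}u\rangle$, which is equivalent to $\|u\|_\sigma^2$.

\begin{proposition}\label{prop:fluid}
Let $s>\frac d2$ and $\sigma\in\{s,s+1\}$. Let $(\varrho,u)$ be a spatially smooth solution of \eqref{mass}, \eqref{vel} with $\|\varrho\|_s\le2R$ and $\varrho\ge1/(2R)$. Then, for some $c>0$,
\begin{align}
\ddt\|\varrho\|_\sigma^2&\lesssim\big(\|u\|_{s+1}\|\varrho\|_\sigma+\|u\|_{\sigma+1}\|\varrho\|_s\big)\|\varrho\|_\sigma,\label{e1}\\
\ddt|u|_\sigma^2+c\|u\|_{\sigma+1}^2&\lesssim(1+\|u\|_s^2)\|u\|_\sigma^2+\|\varrho\|_\sigma^2+\|\T\|_\sigma^2+\|f\|_{\sigma-1}^2 .\label{e2}
\end{align}
\end{proposition}

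For H\"older data we need the linear problem \eqref{L} with $G$ given.

\begin{proposition}\label{prop:lin}
Let $\varrho_0,m_0$ be as in \eqref{H}, and let $T\le1$, $0<\beta<1$, $1<r<\infty$ and $G\in L^r((0,T)\times\tor)$. Then \eqref{L} has a unique weak solution in $L^1(0,T;W^{1,1})$. It has the form $v=v_L+v_G$, where $v_L$ is the solution for $G=0$, and
\begin{gather}
t^{1/2}\|v_L(t)\|_\infty+t\|\nabla v_L(t)\|_\infty+t^{1+\beta/2}[\nabla v_L(t)]_\beta\lesssim t^{\alpha/2},\qquad\hs{\nabla v_L}\lesssim1,\label{l1}\\
\|v_G(t)\|_\infty\lesssim\int_0^t\frac{\|G(\tau)\|_\infty}{\sqrt{t-\tau}}\dd\tau,\qquad
\|\nabla v_G(t)\|_{C^\beta}\lesssim\sup_{[t/2,t]}[G]_\beta+t^{-1-\beta/2}\int_0^t\|G\|_\infty\dd\tau,\label{l2}\\
\hs{\nabla v_G}\lesssim\hs G,\qquad\|\nabla v_G\|_{L^r}\lesssim\|G\|_{L^r}.\label{l3}
\end{gather}
The constants do not depend on $T$.
\end{proposition}

\subsection{A priori estimates}
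We prove Proposition \ref{prop:fluid}. Testing \eqref{mass} with $\Lambda^{2\sigma}\varrho$ and using \eqref{prod} and \eqref{comm} gives \eqref{e1}. Next we test \eqref{vel} with $u-\mathcal L\Lambda^{2\sigma-2}u$. Since $\|\varrho^{-1}\|_s\lesssim1$, the second estimate in \eqref{comm} shows that the viscous term contributes
\[
-\int\varrho^{-1}|\mathcal L\Lambda^{\sigma-1}u|^2\dd x+O\big(\|u\|_{\sigma+1-\delta}\|u\|_{\sigma+1}\big)\le-c\|u\|_{\sigma+1}^2+C\|u\|_\sigma^2 ,
\]
by ellipticity of $\mathcal L$ and interpolation. By \eqref{prod} and Moser's bound $\|p(\varrho)\|_\sigma\lesssim\|\varrho\|_\sigma$, the $H^{\sigma-1}$-norm of the remaining terms is $\lesssim\|u\|_s\|u\|_\sigma+\|\varrho\|_\sigma+\|\T\|_\sigma+\|f\|_{\sigma-1}$. Young's inequality gives \eqref{e2}. \qed

\subsection{Estimates for the Lagrangian system}
We prove Proposition \ref{prop:lin}. The system $\partial_tv=\varrho_0^{-1}\mathcal Lv$ is uniformly parabolic and has H\"older coefficients. It therefore has a fundamental matrix whose derivatives in the first space variable $y$, of order $j\le2$, are bounded by $Ct^{-(d+j)/2}e^{-c|y-z|^2/t}$ for $t\le1$; see \cite[Chapter 9]{Fr}. We periodize this matrix and write it as $\Gamma(t,y,z)\varrho_0(z)$.

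Since $\varrho_0^{-1}\mathcal L$ is self-adjoint in $L^2(\varrho_0\dd y)$, we have $\Gamma(t,y,z)=\Gamma(t,z,y)^\top$. Write $\Gamma(t)$ as a composition of three copies of $\Gamma(t/3)$. Let $\nabla_y$ fall on the first, $\partial_t=\varrho_0^{-1}\mathcal L$ on the second and $\nabla_z$ on the third. This gives
\begin{equation}\label{gauss}
|\partial_t^l\nabla_y^i\nabla_z^j\Gamma(t,y,z)|\lesssim t^{-l-(d+i+j)/2}e^{-c|y-z|^2/t},\qquad l\le1,\quad i,j\le2 .
\end{equation}
Write $m_0=\varrho_0\bar u+\Div G_0$ with $\bar u$ constant and $|\bar u|+\|G_0\|_{C^\alpha}\lesssim1$. Then
\[
v_L(t,y)=\bar u-\int\nabla_z\Gamma(t,y,z):G_0(z)\dd z,\qquad v_G(t,y)=-\int_0^t\!\!\int\nabla_z\Gamma(\tau,y,z):G(t-\tau,z)\dd z\dd\tau .
\]
Uniqueness follows by testing the difference of two solutions at time $\tau\le t$ with $\Gamma(t+h-\tau,\cdot,y)$ and letting $h\downarrow0$.

Let $\mathcal K_\tau$ be the operator with kernel $-\nabla_y\nabla_z\Gamma(\tau)$, so that $\nabla v_L=\mathcal K_tG_0$ and $\nabla v_G=\int_0^t\mathcal K_\tau G(t-\tau)\dd\tau$. Both $\nabla_z\Gamma$ and this kernel have mean zero in $z$. Hence, for every Banach space $E$ and every $g\in C^\beta(\tor;E)$, \eqref{gauss} gives
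\begin{equation}\label{K}
\|\mathcal K_\tau g(y)\|_E\lesssim\tau^{-1+\beta/2}[g]_\beta,\qquad
\|\mathcal K_\tau g(y)-\mathcal K_\tau g(y')\|_E\lesssim\tau^{-1+\beta/2}\min\Big\{1,\frac{|y-y'|}{\sqrt\tau}\Big\}[g]_\beta .
\end{equation}
The integral of the last expression over $\tau>0$ is $\lesssim|y-y'|^\beta[g]_\beta$. The bounds \eqref{l1} follow from \eqref{K} with exponent $\alpha$, and from the analogous bound for $\nabla_z\Gamma$. The first bound in \eqref{l2} is immediate from \eqref{gauss}. For the second, we use \eqref{K} when $\tau<t/2$ and \eqref{gauss} when $\tau>t/2$. The first bound in \eqref{l3} is \eqref{K} with exponent $\alpha$ and $E=L^1(0,T)$, because time delays are contractions of this space.

Finally, $G\mapsto\nabla v_G$ is bounded on $L^2$ by the energy identity. By \eqref{gauss}, its kernel satisfies the Calder\'on--Zygmund size and smoothness conditions for the parabolic distance on $(0,1)\times\tor$. It is therefore bounded on $L^r$ \cite{CW}. \qed

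\section{Solving the Fokker--Planck equation}

Now the velocity is given. We start with the weighted estimate.

\begin{proposition}\label{prop:FP}
Let $\sigma\ge s>\frac d2$. Spatially smooth solutions of \eqref{FP} satisfy, uniformly in $\eps\ge0$,
\begin{equation}\label{e3}
\ddt\|\psi\|_\sigma^2+\tn\psi_\sigma^2\lesssim(1+\|u\|_{s+1}^2)\|\psi\|_\sigma^2+\|\psi\|_s^2\|u\|_{\sigma+1}^2 .
\end{equation}
\end{proposition}
\begin{proof}
Test with $\Lambda^{2\sigma}\psi/M$ and discard the term with $\eps$, which has a good sign. By \eqref{prod} and \eqref{comm}, the transport and drag terms are $\lesssim(\|u\|_{s+1}\|\psi\|_\sigma+\|u\|_{\sigma+1}\|\psi\|_s)\tn\psi_\sigma$.
\end{proof}

In the rest of this section $k>1$, $0<\theta<\frac12$, and
\[
\kappa=\gamma\theta/2 .
\]
We take $T$ with $2T^\theta\le\theta$, and call a measurable matrix function $A$ \emph{admissible} if $|A(t)|\le2t^{-1+\theta}$ on $(0,T]$. Then $\int_0^T|A|\le1$. As in \cite{JLL,ELZ}, a single dumbbell solves
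\begin{equation}\label{SDE}
\mathrm dq_t=\Big(A(t)q_t-\frac{2kq_t}{w(q_t)}\Big)\mathrm dt+\sqrt2\dd W_t,\qquad q_0\in B,
\end{equation}
where $W$ is a Brownian motion. For $\nu_0\in\M$ we define $\nu_t$ by $\int\varphi\dd\nu_t=\int\E\varphi(q_t)\dd\nu_0(q_0)$.

\begin{proposition}\label{prop:dumb}
For admissible $A$, equation \eqref{SDE} has a pathwise unique solution, which stays in $B$. Let $(A,\nu_0)$ and $(A',\nu_0')$ be two such data with $\int w^{-\gamma}\dd\nu_0\le R$ and $\int w^{-\gamma}\dd\nu_0'\le R$, and put $\Xi(t)=\int_0^t|A-A'|\dd\tau$. Then
\begin{align}
|\T(\nu_t)|&\lesssim t^{-1+\theta+\kappa/2},\label{d1}\\
\|\nu_t-\nu_t'\|_*+t^{2-2\theta}|\T(\nu_t)-\T(\nu'_t)|&\lesssim\Xi(t)+\|\nu_0-\nu_0'\|_*,\label{d2}\\
\int_0^t|\T(\nu_\tau)-\T(\nu_\tau')|\dd\tau&\lesssim t^\kappa\,\Xi(t)+\|\nu_0-\nu_0'\|_* .\label{d3}
\end{align}
\end{proposition}

Now let $u\in L^1(0,T;C^1)$ satisfy
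\begin{equation}\label{u}
\|u(t)\|_\infty\le t^{-1/2},\qquad\|\nabla u(t)\|_\infty\le2t^{-1+\theta}.
\end{equation}
Let $W'$ be a Brownian motion independent of $W$, and let $Y_t(y)$ be the flow of $\mathrm dY=u(t,Y)\dd t+\sqrt{2\eps}\dd W'$. For each path of $W'$, the map $Y_t$ is a $C^1$ diffeomorphism with $|(\nabla Y_t)^{\pm1}|\le e$, and $A(t)=\nabla u(t,Y_t(y))$ is admissible. Let $\nu^y_t$ correspond to this $A$ and to $\nu_0=\psi_0(y)$.

\begin{proposition}\label{prop:rep}
Assume \eqref{u}, and let $\psi_0$ be as in \eqref{H}. Then \eqref{FP} has exactly one solution in the sense of Definition \ref{def:rough}, namely
\begin{equation}\label{rep}
\psi(t,x)=\E\Big[\frac{\nu_t^y}{\det\nabla Y_t(y)}\Big|_{y=Y_t^{-1}(x)}\Big].
\end{equation}
It satisfies $\|\T(\psi(t))\|_\infty\lesssim t^{-1+\theta+\kappa/2}$. If $\eps>0$, then $[\T(\psi(t))]_{1/4}\le C_\eps t^{-3/2}$.

Suppose that, under these hypotheses, $u^n\to u$ in $L^1(0,T;C^1)$ and $\psi_0^n\to\psi_0$ uniformly. Then $\psi^n\to\psi$ uniformly, and $\T(\psi^n(t))\to\T(\psi(t))$ uniformly in $x$ for each $t>0$.
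\end{proposition}

\subsection{A priori estimates}
We begin the proof of Proposition \ref{prop:dumb}. Equation \eqref{SDE} has a unique solution until it reaches $\partial B$. By It\^o's formula, $w_t=w(q_t)$ satisfies
\begin{equation}\label{w}
\mathrm dw_t=\Big(\frac{4k}{w_t}-4k-2d-2Aq_t\cdot q_t\Big)\mathrm dt+\mathrm dN_t,\qquad N_t=-2\sqrt2\int_0^tq\cdot\mathrm dW .
\end{equation}
On functions of $w$, the generator is
\[
\mathcal Gg=4(1-w)\Big(g''+\frac kwg'\Big)-2(d+Aq\cdot q)g' .
\]
Since $k>1$, we have $\mathcal G(-\log w)\lesssim(1+|A|)^2$. As $A$ is bounded on $[t_0,T]$ for each $t_0>0$, a path that has not reached $\partial B$ by time $t_0$ almost surely never does. The hitting time is positive, so $q_t$ stays in $B$.

We claim that, for every stopping time $S\le t$ and for $\rho=t^{\theta/2}$,
\begin{gather}
\E\int_S^tw_\tau^{-1}\dd\tau\lesssim\PP(S<t),\label{a1}\\
\int\PP\big(\min_{[0,t]}w\le\rho\big)\dd\nu_0\lesssim t^\kappa,\label{a2}\\
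\E w_t^{-2}\lesssim t^{-2+2\theta},\label{a3}
\end{gather}
where \eqref{a1} and \eqref{a3} are uniform in $q_0$. To obtain \eqref{a1}, integrate \eqref{w} from $S$ to $t$. Next, \eqref{w} gives $w_\tau\ge w_0-C\rho+N_\tau$ for $\tau\le t$. By Doob's inequality, the probability in \eqref{a2} is at most $\mathbf 1_{\{w_0\le C'\rho\}}+Ct\rho^{-2}$. Its integral is $\lesssim\rho^\gamma+t^{1-\theta}\lesssim t^\kappa$.

For \eqref{a3}, put $h=t^{2-2\theta}/2\le t/2$, so that $(1+|A|)^2\lesssim1/h$ on $[t-h,t]$. Fix $2<n<k+1$ and $c=16(k+1)/n>16$. For $0<\eta\le\sqrt h$ let
\[
g(\tau,w)=\ell^{-n/2}\exp\Big(-\frac{w^2}{c\ell}\Big),\qquad\ell=t-\tau+\eta^2 .
\]
In $(\partial_\tau+\mathcal G)g$, the terms $\frac n{2\ell}g$ and $-\frac{8(k+1)}{c\ell}g$ cancel. What remains gives
\[
\frac{(\partial_\tau+\mathcal G)g}g\le-\Big(1-\frac{16}c\Big)\frac{w^2}{c\ell^2}+C(1+|A|)\frac w\ell\lesssim(1+|A|)^2\lesssim\frac1h .
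\]
It\^o's formula on $[t-h,t]$ yields $\E g(t,w_t)\lesssim h^{-n/2}$. Hence $\PP(w_t\le\eta)\lesssim(\eta/\sqrt h)^n$, and \eqref{a3} follows because $n>2$.

Finally, we split according to whether $w_t>\rho$ and apply the Cauchy--Schwarz inequality. By \eqref{a2} and \eqref{a3}, we get $|\T(\nu_t)|\lesssim\rho^{-1}+t^{\kappa/2}t^{-1+\theta}$. This proves \eqref{d1}.

\subsection{Difference estimate}
Let $q,q'$ solve \eqref{SDE} with the same $W$ and with data $(A,q_0)$ and $(A',q_0')$. Fix $t$ and put
\[
\xi=q-q',\qquad w'=w(q'),\qquad\zeta=w-w',\qquad\ell=|q_0-q_0'|+\Xi(t).
\]
We may assume $\ell>0$. The spring force $2kq/w$ is the gradient of a convex function, so Gronwall's lemma gives $|\xi|\le e\ell$ on $[0,t]$. Therefore $|\zeta|\lesssim\ell$ and
\begin{equation}\label{Tdiff}
|\mathsf T(q)-\mathsf T(q')|\lesssim\frac\ell w+\frac{|\zeta|}{ww'}\lesssim\frac\ell{ww'} .
\end{equation}
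By \eqref{a3}, we obtain $\E|\mathsf T(q_t)-\mathsf T(q'_t)|\lesssim\ell t^{-2+2\theta}$. Taking $q_0=q_0'$ gives \eqref{d2} when $\nu_0=\nu_0'$. Taking $A=A'$ shows that $q_0\mapsto\E\mathsf T(q_t)$ has $W^{1,\infty}$-norm $\lesssim t^{-2+2\theta}$, and that $q_0\mapsto\E\varphi(q_t)$ has $W^{1,\infty}$-norm $\lesssim\|\varphi\|_{W^{1,\infty}}$. This gives \eqref{d2} when $A=A'$. The general case follows from the triangle inequality.

For \eqref{d3} we use that the singular term in \eqref{Tdiff} is exactly the damping in the equation for $\zeta$. Indeed, by \eqref{w},
\[
\mathrm d\zeta=-\frac{4k\zeta}{ww'}\dd\tau-2(Aq\cdot q-A'q'\cdot q')\dd\tau-2\sqrt2\,\xi\cdot\mathrm dW .
\]
Consider $\mathcal N=(\zeta^2+\ell^2w^2)^{1/2}$, which satisfies $\ell w\le\mathcal N\lesssim\ell$. As a function of $(\zeta,\ell w)$, it has gradient of length one and Hessian bounded by $1/\mathcal N$. The quadratic variations of $\zeta$ and $\ell w$ grow at a rate $\lesssim\ell^2$. Hence It\^o's formula gives
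\[
\mathrm d\mathcal N+\frac{4k\zeta^2}{\mathcal Nww'}\dd\tau\le C\Big(|A-A'|+\ell|A|+\frac\ell w\Big)\mathrm d\tau+\mathrm d(\text{martingale}),
\]
where the martingale has a bounded integrand. Moreover $|\zeta|\le\mathcal N\le\zeta^2/\mathcal N+\ell w$. We integrate from a stopping time $S\le t$ to $t$, and use \eqref{Tdiff} together with \eqref{a1} for both processes. The result is
\begin{equation}\label{key}
\E\int_S^t|\mathsf T(q_\tau)-\mathsf T(q'_\tau)|\dd\tau\lesssim\ell\,\PP(S<t).
\end{equation}

With $A=A'$ and $S=0$, \eqref{key} and \eqref{a1} show that $q_0\mapsto\E\mathsf T(q_\cdot)$ is a bounded Lipschitz map into $L^1(0,t)$. Testing against bounded functions of time gives \eqref{d3} in this case.

With $q_0=q_0'$, let $S$ be the first time at which $\min\{w,w'\}\le\rho=t^{\theta/2}$, capped at $t$. By \eqref{Tdiff}, the interval $[0,S]$ contributes $\lesssim\ell t\rho^{-2}\le\ell t^\kappa$. By \eqref{key} and \eqref{a2}, the interval $[S,t]$ contributes $\lesssim\ell t^\kappa$ after integration against $\nu_0$. This proves \eqref{d3} when $\nu_0=\nu_0'$, and Proposition \ref{prop:dumb} follows. \qed

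\subsection{Dependence on the space variable}
We prove Proposition \ref{prop:rep}. Formula \eqref{rep} says that
\begin{equation}\label{rep2}
\iint\varphi\dd\psi(t,x)\dd x=\iint\E\,\varphi(Y_t(y),q_t)\dd\psi_0(y)(q_0)\dd y ,
\end{equation}
so $\psi$ solves \eqref{FP} by It\^o's formula. The bound on $\|\T(\psi)\|_\infty$ follows from \eqref{d1}. If $u^n\to u$ in $L^1(0,T;C^1)$, then for each path of $W'$ the flows and their inverses converge in $C^1$, and the matrices $A$ converge in $L^1(0,T)$, uniformly in $y$. The convergence statements and the continuity of $\psi$ now follow from \eqref{d2}, continuity of the paths and dominated convergence.

For uniqueness we use the superposition principle \cite[Theorem 2.5]{Tr}. It states that a narrowly continuous probability solution of a Fokker--Planck equation in Euclidean space, whose Borel coefficients are integrable against the solution, consists of the marginals of a solution of the associated martingale problem. We apply it after normalizing the mass and embedding $\tor$ in $\R^{2d}$. The integrability holds because $\T(\psi)\in L^1$. The resulting process solves the equations for $(Y,q)$, which have pathwise unique solutions. Hence \eqref{rep2} holds for every solution.

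Let $\eps>0$ and $0<h\le t/2$. Following an idea of Fournier \& Printems \cite{FP}, we freeze the dumbbell on $[t-h,t]$. By \eqref{SDE} and \eqref{a3}, we have $\E|q_t-q_{t-h}|^2\lesssim h+h^2t^{-2}\lesssim h/t$. Since $|\mathsf T(q)-\mathsf T(q')|\lesssim|q-q'|^{1/2}(1/w+1/w')^{3/2}$, H\"older's inequality and \eqref{a3} give
\[
\E|\mathsf T(q_t)-\mathsf T(q_{t-h})|\lesssim h^{1/4}t^{-7/4},
\]
uniformly in $y$, $q_0$ and the path of $W'$. Define $g(\tau)$ for $\tau\in[t-h,t]$ by
\[
\int g(\tau)\varphi\dd x=\iint\E[\varphi(Y_\tau(y))\mathsf T(q_{t-h})]\dd\psi_0(y)\dd y .
\]
Then $\|g\|_\infty\lesssim1/t$ and $\|\T(\psi(t))-g(t)\|_\infty\lesssim h^{1/4}t^{-7/4}$. Also $\partial_\tau g+\Div(ug)=\eps\Delta g$. By Duhamel's formula and \eqref{u}, $g(t)$ differs from $e^{\eps h\Delta}g(t-h)$ by at most $C_\eps h^{1/2}t^{-3/2}$. Thus
\[
|\T(\psi(t,x))-\T(\psi(t,x'))|\le C_\eps\big(|x-x'|h^{-1/2}t^{-1}+h^{1/4}t^{-7/4}\big).
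\]
The choice $h=t|x-x'|/2$ completes the proof. \qed

\section{The coupled system}

\subsection{Sobolev data}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
\emph{Step 1: existence.} Let $P_n$ be the projection onto frequencies of size at most $n$. Let $V_n\subset H^1_M$ be increasing finite-dimensional spaces with dense union. We apply $P_n$ to \eqref{mass} and \eqref{vel}, take $\psi$ and its test functions in $P_nL^2\otimes V_n$, and project the data orthogonally. The resulting ordinary differential equations obey \eqref{e1}, \eqref{e2} and \eqref{e3}, since the test functions used there lie in the Galerkin spaces.

Let $n$ be large, and suppose that on $[0,T]$ we have
\begin{equation}\label{boot}
\|\varrho\|_s\le2R,\qquad\varrho\ge\frac1{2R},\qquad\sup_t|u|_s^2+c\int_0^T\|u\|_{s+1}^2\dd t\le R_1 .
\end{equation}
By \eqref{e3}, $\sup_t\|\psi\|_s^2+\int\tn\psi_s^2\le R_2=R_2(R,R_1)$. Lemma \ref{lem:hardy} then gives $\int\|\T(\psi)\|_s^2\lesssim\sqrt TR_2$. By \eqref{e2}, the last quantity in \eqref{boot} is at most
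\[
C(R)\big(1+T(1+R_1)^2+\sqrt TR_2\big).
\]
By \eqref{e1}, $\|\varrho\|_s\le R\exp(C\sqrt{TR_1})$. Since $\partial_t\varrho$ is bounded in $H^{s-1}$, interpolation gives $\|\varrho(t)-\varrho(0)\|_\infty\le C(R,R_1)t^\delta$. We choose $R_1$ large and then $T$ small. All the inequalities in \eqref{boot} are then strict, so they hold on $[0,T]$ by continuity.

Along a subsequence, $\varrho$ and $u$ converge strongly in $C_tH^{s-\delta}$ and $L^2_tH^{s+1-\delta}$ by the Aubin--Lions lemma, and $\psi$ converges weakly. Since $\psi$ enters the system linearly, the limit is a solution. It has finite $Y^s$-norm, with $L^\infty$ in place of continuity in time for the moment.

Now take $\sigma=s+1$. Add \eqref{e1}, \eqref{e2} and a small multiple of \eqref{e3}, so that $\|u\|_{\sigma+1}^2$ is absorbed, and then absorb $\|\T(\psi)\|_\sigma^2$ by Lemma \ref{lem:hardy}. Gronwall's lemma gives, for $U=(\varrho,u,\psi)$,
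\begin{equation}\label{tame}
\|U\|_{Y^{s+1}}\lesssim\|\mathcal D\|_{(s+1)} .
\end{equation}
Here $\mathcal D=(\varrho_0,u_0,\psi_0,f)$, and $\|\cdot\|_{(\sigma)}$ is the Hilbert norm of $H^\sigma\times H^\sigma\times H^\sigma(L^2_M)\times L^2_tH^{\sigma-1}$.

\emph{Step 2: differences.} Take two solutions of finite $Y^s$-norm, and denote differences by a bar. The function $g=\partial_tu^2+u^2\cdot\nabla u^2-f^2$ belongs to $L^2_tH^{s-1}$, and
\[
\varrho^1(\partial_t+u^1\cdot\nabla)\bar u-\mathcal L\bar u=\Div(\T(\bar\psi)-\bar pI)+\varrho^1(\bar f-\bar u\cdot\nabla u^2)-\bar\varrho g .
\]
By \eqref{prod}, we have $\|g\bar u\|_0\lesssim\|g\|_{s-1}\|\bar u\|_1$ and $\|\Div(\varrho^2\bar u)\|_0+\|\Div(\psi^2\bar u)\|_0\lesssim\|\bar u\|_1$. Put $a=1+\|u^1\|_{s+1}^2+\|u^2\|_{s+1}^2+\|g\|_{s-1}^2\in L^1(0,T)$. The $L^2$ energy estimates read
\begin{align*}
\ddt\|\bar\varrho\|_0^2&\lesssim a\|\bar\varrho\|_0^2+\|\bar u\|_1\|\bar\varrho\|_0,\\
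\ddt\|\sqrt{\varrho^1}\bar u\|_0^2+c\|\bar u\|_1^2&\lesssim a(\|\bar\varrho\|_0^2+\|\bar u\|_0^2)+\|\bar\psi\|_0\tn{\bar\psi}_0+\|\bar f\|_{-1}^2,\\
\ddt\|\bar\psi\|_0^2+\tn{\bar\psi}_0^2&\lesssim a\|\bar\psi\|_0^2+\|\bar u\|_1^2+|\bar\eps| .
\end{align*}
In the last line we used that $s>1$, so that $\nabla\psi^1$ and $\nabla\psi^2$ are bounded in $L^2(L^2_M)$. Combining these as in Step 1 gives
\begin{equation}\label{weak}
\|\bar U\|_{Y^0}\lesssim\|\bar{\mathcal D}\|_{(0)}+|\bar\eps|^{1/2}.
\end{equation}
This proves uniqueness. Testing \eqref{FP} with $\min\{\psi,0\}/M$ shows in the same way that $\psi\ge0$ if $\psi_0\ge0$.

\emph{Step 3: continuity.} We use the Bona--Smith argument in its frequency-envelope form; see \cite{ABITZ}. For large $j$, let $U^j$ be the solution with data $P_{2^j}\mathcal D$. These data satisfy the hypotheses with $2R$ in place of $R$, and we choose $T$ accordingly. Put $c_j=2^{-j}\|P_{2^{j+1}}\mathcal D\|_{(s+1)}$. The map $\mathcal D\mapsto(c_j)$ is Lipschitz from the data of index $s$ into $\ell^2$. By \eqref{tame} and \eqref{weak},
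\[
\|U^{j+1}-U^j\|_{Y^0}\lesssim2^{-js}c_j,\qquad\|U^{j+1}-U^j\|_{Y^{s+1}}\lesssim2^jc_j .
\]
So the $i$th dyadic block of $U^{j+1}-U^j$ has $Y^s$-norm $\lesssim2^{-|i-j|}c_j$, and
\[
\|U-U^j\|_{Y^s}^2\lesssim\sum_{i\ge j}c_i^2 .
\]
This tends to zero uniformly on compact sets of data and uniformly in $\eps$. Interpolating between \eqref{tame} and \eqref{weak} shows that each $U^j$ is continuous in time at index $s$ and depends continuously on $(\mathcal D,\eps)$ in $Y^s$. Both properties pass to $U$.

If the data have index $s+1$, we apply what has been proved with $s+1$ in place of $s$. By \eqref{tame}, that solution extends to $[0,T]$.
\end{proof}

Applying the theorem on successive intervals shows that a strong solution with spatially smooth data is spatially smooth as long as it exists.

\subsection{Rough data}
Assume \eqref{H}, $b>2$ and $f=0$. Fix $0<\theta<\alpha/2$, and let
\[
\kappa=\frac{\gamma\theta}2,\qquad\beta=\min\Big\{\frac{\alpha\kappa}{24},\frac\alpha2-\theta\Big\}.
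\]
Let $\mathfrak B$ be the closed convex set of all $v\in L^1(0,T;C^1)$ with
\[
\|v(t)\|_\infty\le t^{-1/2+\theta},\qquad\|\nabla v(t)\|_{C^\beta}\le t^{-1+\theta}.
\]
If $\eps=0$, we require in addition, for a constant $L\ge1$ to be chosen, that
\[
[\nabla v(t)]_\alpha\le t^{-2},\qquad\hs{\nabla v}\le L .
\]
For $v\in\mathfrak B$ we have $\|F-I\|_{C^\beta}\lesssim t^\theta$, so $u=v\circ X^{-1}$ satisfies \eqref{u} if $T$ is small. We define $\psi$ by \eqref{rep} and $G=G[v]$ by \eqref{G}, and we let $\mathfrak Tv$ be the solution of \eqref{L}. When $\eps=0$ we have $Y=X$, and therefore
\begin{equation}\label{G0}
J\,\T(\psi)\circ X=\T(\nu^y_t),\qquad A=ZF^{-1}.
\end{equation}

\begin{lemma}\label{lem:self}
There is $L$ such that, for all sufficiently small $T$, the map $\mathfrak T$ sends $\mathfrak B$ into $\frac12\mathfrak B$, and
\begin{equation}\label{near}
\|\nabla(\mathfrak Tv-v_L)(t)\|_{C^\beta}\le Ct^{-1+\theta+\kappa/8}.
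\end{equation}
The constants $L$, $C$ and the bound on $T$ are uniform over the data in \eqref{H}.
\end{lemma}
\begin{proof}
The terms of $G$ that do not contain $\T$ have $C^\beta$-norm $\lesssim t^{-1+2\theta}$. By Proposition \ref{prop:rep}, $\|G(t)\|_\infty\lesssim t^{-1+\theta+\kappa/2}$. We claim that
\begin{equation}\label{Gb}
[G(t)]_\beta\le Ct^{-1+\theta+\kappa/4}.
\end{equation}
If $\eps>0$, we interpolate between the two stress bounds in Proposition \ref{prop:rep}. This costs at most a factor $t^{-6\beta}\le t^{-\kappa/4}$, and \eqref{Gb} follows.

Let $\eps=0$. Then $[F(t)]_\alpha\le L$ and $\hs A\lesssim L$. We apply \eqref{d2} and \eqref{d3} to the dumbbells attached to two labels $y,y'$, and obtain
\[
[\T(\nu_t^\cdot)]_\alpha\lesssim Lt^{-2+2\theta},\qquad\hs{\T(\nu^\cdot)}\lesssim1+T^\kappa L .
\]
We also have $[p(\varrho_0/J)JF^{-\top}]_\alpha\lesssim L$ and
\[
|\mathcal Q(F)Z(t,y)-\mathcal Q(F)Z(t,y')|\lesssim t^\theta|Z(t,y)-Z(t,y')|+Lt^{-1+\theta}|y-y'|^\alpha .
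\]
Together with \eqref{d1}, these bounds give
\begin{equation}\label{Ga}
[G(t)]_\alpha\lesssim Lt^{-2+\theta},\qquad\hs G\lesssim1+T^\kappa L,
\end{equation}
with constants independent of $L$. By \eqref{l1} and \eqref{l3}, $\hs{\nabla\mathfrak Tv}\le C_0(1+T^\kappa L)$ for some $C_0\ge1$. This is at most $L/2$ if $L=4C_0$ and $T^\kappa L\le1$. By \eqref{l1} and \eqref{l2} with exponent $\alpha$,
\[
[\nabla\mathfrak Tv(t)]_\alpha\lesssim t^{-3/2}+Lt^{-2+\theta},
\]
which is at most $\frac12t^{-2}$ for small $T$. Interpolating between \eqref{Ga} and the bound on $\|G\|_\infty$ costs at most $t^{-2\beta/\alpha}\le t^{-\kappa/4}$. This proves \eqref{Gb}.

In both cases, \eqref{Gb} and \eqref{l2} give \eqref{near} and $\|v_G(t)\|_\infty\lesssim t^{-1/2+\theta+\kappa/2}$. Since $(\alpha-\beta)/2>\theta$, \eqref{l1} shows that the first two bounds defining $\mathfrak B$ hold with the factor $\frac12$ when $T$ is small.
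\end{proof}

\begin{corollary}\label{cor:apriori}
Consider a strong solution whose datum is smooth in $x$ and satisfies \eqref{H}. On the part of $[0,T]$ where it exists, its Lagrangian velocity $v$ satisfies the bounds defining $\mathfrak B$, and \eqref{near} holds with $\mathfrak Tv=v$.
\end{corollary}
\begin{proof}
The norms defining $\mathfrak B$, computed on $(0,t)$, are continuous in $t$ and vanish as $t\to0$. As long as the bounds hold, Propositions \ref{prop:lin} and \ref{prop:rep} give $v=\mathfrak Tv$. By Lemma \ref{lem:self}, the bounds then hold with the factor $\frac12$.
\end{proof}

The difference estimate takes place in a weaker norm and uses only the supremum of $\nabla v$.

\begin{lemma}\label{lem:contr}
Let $\eps=0$ and $r=1+\kappa/2$. Let $v^1,v^2\in L^1(0,T;C^1)$ satisfy $\|v^i(t)\|_\infty\le t^{-1/2}$ and $\|\nabla v^i(t)\|_\infty\le t^{-1+\theta}$. If $T$ is small, then in $L^r((0,T)\times\tor)$,
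\[
\|\nabla(\mathfrak Tv^1-\mathfrak Tv^2)\|_{L^r}\le\tfrac12\|\nabla(v^1-v^2)\|_{L^r}.
\]
\end{lemma}
\begin{proof}
All these norms are finite because $r(1-\theta)<1$. Fix $y$, denote differences by a bar, and write $|\cdot|_r$ for the norm of $L^r(0,T)$. Hardy's inequality gives $|t^{-1}\bar F|_r\lesssim|\bar Z|_r$. Hence $|\bar A|_r\lesssim|\bar Z|_r$. By \eqref{G}, \eqref{G0} and \eqref{d1},
\[
|\bar G|_r\lesssim T^\theta|\bar Z|_r+|\T(\bar\nu^y)|_r .
\]
Let $t_j=2^{-j}T$. Then $\Xi(t_j)\le t_j^{1-1/r}|\bar A|_r$. We bound $r-1$ powers of the stress difference by \eqref{d2} and the remaining power by \eqref{d3}:
\[
\int_{t_j/2}^{t_j}|\T(\bar\nu^y_t)|^r\dd t\lesssim t_j^{\kappa-2(r-1)}\Xi(t_j)^r\le t_j^{\kappa/2}|\bar A|_r^r .
\]
Summing over $j$ and integrating in $y$ gives $\|\bar G\|_{L^r}\lesssim T^{\kappa/(2r)}\|\bar Z\|_{L^r}$. The claim follows from \eqref{l3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
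\emph{Existence.} Let $v^n\in\mathfrak B$, and let $\mathfrak T^n$ correspond to data satisfying \eqref{H}. The functions $\varrho_0^n\mathfrak T^nv^n$ are bounded in $L^1(0,T;C^\beta)$. By \eqref{L}, their time derivatives are bounded in $L^1(0,T;H^{-1})$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si}, they are relatively compact in $L^1(0,T;C^0)$. The densities $\varrho_0^n$ are relatively compact in $C^0$, so by interpolation $\mathfrak T^nv^n$ is relatively compact in $L^1(0,T;C^1)$.

Suppose that $v^n\to v$ in this space and that the data converge as in (c). Then $u^n\to u$ in the same space, and $G^n\to G$ in $L^1$ by Proposition \ref{prop:rep}. Every limit of $\mathfrak T^nv^n$ solves the limiting problem \eqref{L}, so $\mathfrak T^nv^n\to\mathfrak Tv$. In particular, for a fixed datum, $\mathfrak T:\mathfrak B\to\mathfrak B$ is continuous and has relatively compact range. Schauder's theorem gives a fixed point, which defines a rough solution.

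\emph{Regularity.} From now on $\eps=0$. The fields $F$ and $J$ are bounded in $C^\alpha$, and hence so is $\varrho$. The bound on $\psi$ follows from \eqref{d2} and $\hs A\lesssim1$. By \eqref{L}, $\varrho_0v(t)=\varrho_0\bar u+\Div K$, where $K=G_0+\int_0^t(\mathbb S(Z)+G)\dd\tau$ is bounded in $C^\alpha$ by \eqref{Ga}. Therefore
\[
\varrho u=\varrho\bar u+\Div\big((J^{-1}KF^\top)\circ X^{-1}\big)
\]
is bounded in $C^{\alpha-1}$. This proves (b).

\emph{Uniqueness.} Take any other rough solution. Decrease $\theta$ below its exponent $\vartheta$ and below the exponent used in the construction. On a short interval, both Lagrangian velocities satisfy the hypotheses of Lemma \ref{lem:contr}. By Propositions \ref{prop:lin} and \ref{prop:rep}, both are fixed points of $\mathfrak T$. Their gradients therefore agree. Then their tensors $G$ agree, and so do the solutions.

Let $[0,t_0]$ be the maximal interval of agreement; it is closed because $(\varrho,\varrho u,\psi)$ is weakly continuous in time. By (b) and \eqref{d1}, the common state at time $t_0$ satisfies \eqref{H} for some $R$. If $t_0<T$, we could repeat the argument from $t_0$. This proves (a).

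\emph{Stability.} If the data converge, the corresponding fixed points are relatively compact in $L^1(0,T;C^1)$, and every limit is a fixed point for the limiting datum. Uniqueness and Proposition \ref{prop:rep} give (c).
\end{proof}

\subsection{Ill-posedness}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Let $\Phi\in C_c^\infty(\R^d)$ equal $|x|^2/2$ near the origin. For $a,\eta\in(0,1]$ and large $\lambda$, take
\[
\varrho_0=1,\qquad u_0=\nabla\big(\eta\lambda^{-a}\Phi(\lambda x)\big),
\]
extended periodically. Then
\begin{equation}\label{small}
\|u_0\|_s\lesssim\eta\lambda^{1-a+s-d/2},\qquad\|u_0\|_{B^{d/r-1}_{r,1}}\lesssim\lambda^{-a}.
\end{equation}
Set $\alpha=0.99a$, $\theta=0.48a$ and $\gamma=1$, so that $\theta':=\theta+\kappa/8=0.51a>a/2$. The momenta $u_0$ are bounded in $C^{\alpha-1}$. The distributions $\psi_0$ chosen below are bounded in $C^1(\tor;L^2_M)$ as $\lambda\to\infty$. Since $\int w^{-2}M\dd q<\infty$ for $k>1$, condition \eqref{H} holds uniformly in $\lambda$.

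We may assume that a strong solution exists on $[0,T]$ for every large $\lambda$, since otherwise there is nothing to prove. It suffices to show that $\|\psi(t)\|_s>N$ at some time $t\le\lambda^{-2}$.

Since $u_0$ is a gradient, $v_L=e^{\bar\mu t\Delta}u_0$ with $\bar\mu=2\mu^S(1-1/d)+\mu^B>0$. Put $\Phi_\tau=e^{\bar\mu\tau\Delta}\Phi$ on $\R^d$. By Corollary \ref{cor:apriori}, for $\tau\le\lambda^{-2}$ we have $(\nabla u)\circ X=\nabla v_L+O(\tau^{-1+\theta'})$ and
\begin{equation}\label{paths}
|X_\tau(y)-y|+|Y_\tau(y)-y-\sqrt{2\eps}W'_\tau|\lesssim\lambda^{-1-2\theta}.
\end{equation}
Also $|\nabla^2v_L|\lesssim\lambda^{3-a}$. As long as $|y+\sqrt{2\eps}W'_\tau|\le\frac12$, the matrix $A(\tau)=\nabla u(\tau,Y_\tau(y))$ therefore satisfies
\begin{equation}\label{A}
A(\tau)=\eta\lambda^{2-a}\,\nabla^2\Phi_{\lambda^2\tau}\big(\lambda y+\lambda\sqrt{2\eps}W'_\tau\big)+O(\tau^{-1+\theta'}).
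\end{equation}
The error is $o(\lambda^{2-a})$ at times comparable to $\lambda^{-2}$, and its integral over $(0,\lambda^{-2})$ is $o(\lambda^{-a})$.

\emph{The case $s<\frac d2$.} Take $\eta=1$ and $a<1$. Choose $c_0\in(0,1)$ such that $\nabla^2\Phi_\tau(z)\ge\frac34I$ for $\tau\le c_0$ and $|z|\le2c_0$. Put
\[
t=c_0\lambda^{-2},\qquad D=\tfrac12\lambda^{2-a},
\]
so that $Dt\to0$ and $\sqrt t=o(Dt)$. Let $|y|\le c_0/\lambda$, and fix a path with $\sqrt{2\eps}\sup_{[0,t]}|W'|\le c_0/\lambda$. Such paths have a positive probability that does not depend on $\lambda$. By \eqref{A},
\[
Aq\cdot q\ge D|q|^2\quad\text{on }[t/2,t],\qquad\int_0^t(Aq\cdot q)_-\dd\tau=o(Dt).
\]
Let $N_\tau$ be the martingale in \eqref{w}, and consider the event on which
\begin{equation}\label{event}
\sup_{[0,t]}|N_\tau|\le\frac{Dt}{100},\qquad N_t-N_\tau\le\frac D2(t-\tau)+\frac KD\quad\text{for all }\tau\in[0,t].
\end{equation}
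By Doob's inequality, the first condition fails with probability $o(1)$. Splitting $D^2(t-\tau)$ dyadically, the second fails with probability $\lesssim\sum_{j\ge0}2^j(2^j+K)^{-2}\lesssim1/K$. We fix $K$ so that \eqref{event} has probability at least $\frac12$ for large $\lambda$.

Suppose that \eqref{event} holds and that $q_0\in E_0:=\{w\le Dt/20\}$. While $w\ge\sqrt t$, the drift in \eqref{w} is at most $4k/\sqrt t+2(Aq\cdot q)_-$. Hence
\[
\sup_{[0,t]}w\le\frac{Dt}{20}+\frac{Dt}{50}+o(Dt)\le\frac{Dt}{10}\le\frac12 .
\]
On $[t/2,t]$, the drift is at most $-D/2$ whenever $w\ge8k/D$. If $w>8k/D$ throughout this interval, then $w_t\le Dt(\frac1{10}-\frac14+\frac1{50})<0$, which is impossible. So there is a last time in $[t/2,t]$ at which $w\le8k/D$. Integrating \eqref{w} from that time and using \eqref{event}, we obtain
\[
q_t\in E_1:=\{w\le(8k+K)/D\}.
\]

Let $\psi_0$ be independent of $x$, and let $g(x)=\int_{E_1}\psi(t,x,q)\dd q$. By \eqref{rep2} and \eqref{paths},
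\[
\int_{|x|\le3c_0/\lambda}g\dd x\gtrsim\lambda^{-d}\int_{E_0}\psi_0\dd q .
\]
Since $\int_{\{w\le\rho\}}M\dd q$ is comparable to $\rho^{k+1}$, we have $\|g\|_s\lesssim D^{-(k+1)/2}\|\psi(t)\|_s$. H\"older's inequality and the embedding $H^s\subset L^{2d/(d-2s)}$ now give
\begin{equation}\label{lower}
\|\psi(t)\|_s\gtrsim\lambda^{s-d/2}D^{(k+1)/2}\int_{E_0}\psi_0\dd q .
\end{equation}

For (a), take $\psi_0=M+\frac\delta2M\mathbf 1_{E_0}(\int_{E_0}M)^{-1/2}$. Then $\|\psi_0-M\|_s=\delta/2$, and the right-hand side of \eqref{lower} is $\gtrsim\delta\lambda^{s-d/2+(k+1)(1-a)}$. Because $0<\frac d2-s<k+1$, we can choose $a\in(0,1)$ with
\[
1-a<\tfrac d2-s<(k+1)(1-a).
\]
Then $\|u_0\|_s\to0$ by \eqref{small}, while $\|\psi(t)\|_s\to\infty$.

For (b), take $\psi_0=M$, $s=0$ and $a=\frac16$. Both norms in \eqref{small} tend to zero. The right-hand side of \eqref{lower} is $\gtrsim\lambda^{-d/2+3(k+1)/4}$, which tends to infinity.

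\emph{The case $s=\frac d2$.} Take $a=1$ and $t=\lambda^{-2}$. Let $0\le\chi\in C_c^\infty(B)$ be nonzero, supported in $\{q_1>0\}$ and even in the other coordinates. Points have zero $H^{d/2}$-capacity. So for any $K>0$ there is a smooth $n\ge0$ on $\tor$ with $\|n\|_{d/2}\le\eta$ and $n=K$ near the origin. Put
\[
\psi_0=M+n(x)\chi(q)(1+\cos\lambda q_1).
\]
Then $\|u_0\|_{d/2}+\|\psi_0-M\|_{d/2}\lesssim\eta$, with a constant independent of $K$ and $\lambda$. Let $\varphi=\partial_1^2\Phi$. As $\varphi$ has mean zero, the functions $\lambda^d\varphi(\lambda x)$ are bounded in $H^{-d/2}(\tor)$. Hence
\[
\mathcal I_\lambda=\iint\psi(t,x,q)\,\lambda^d\varphi(\lambda x)\sin(\lambda q_1)\dd q\dd x\quad\text{satisfies}\quad|\mathcal I_\lambda|\lesssim\|\psi(t)\|_{d/2},
\]
with a constant independent of $K$, $\eta$ and $\lambda$.

We compute $\mathcal I_\lambda$ from \eqref{rep2}, lifted to $\R^d$. Substitute $y=z/\lambda$ and $(W,W')_\tau=\lambda^{-1}(\widetilde W,\widetilde W')_{\lambda^2\tau}$, and put $z_\tau=z+\sqrt{2\eps}\widetilde W'_\tau$. Fix $z$, $q_0\in B$ and the rescaled paths. By \eqref{SDE}, \eqref{paths} and \eqref{A}, as $\lambda\to\infty$,
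\[
\lambda Y_t\to z_1,\qquad\lambda(q_t-q_0)\to\eta Hq_0+\sqrt2\,\widetilde W_1,\qquad H=\int_0^1\nabla^2\Phi_\tau(z_\tau)\dd\tau .
\]
The spring force does not contribute, because $q_\tau$ stays near the interior point $q_0$ and $\lambda t\to0$. The integrand is dominated by a constant times $\mathbf 1_{\{|z_1|\le C\}}$. By the Riemann--Lebesgue lemma in $q_0$, only the part of $\psi_0$ containing $\cos\lambda q_1$ survives. Using $\E\sin(c+\sqrt2\,\widetilde W_{1,1})=e^{-1}\sin c$ for the first component $\widetilde W_{1,1}$ of $\widetilde W_1$, we find
\[
\mathcal I_\lambda\to K\,\mathcal I(\eta),\qquad\mathcal I(\eta)=\frac1{2e}\iint\chi(q)\,\E\big[\varphi(z_1)\sin\big(\eta(Hq)_1\big)\big]\dd q\dd z .
\]
We have $\mathcal I(0)=0$. By the symmetry of $\chi$ and Plancherel's theorem,
\[
\mathcal I'(0)=\frac1{2e}\int\chi q_1\dd q\int_0^1\!\!\int\big(e^{\eps(1-\tau)\Delta}\varphi\big)\big(e^{\bar\mu\tau\Delta}\varphi\big)\dd z\dd\tau>0 .
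\]
Choose $\eta$ so small that $\mathcal I(\eta)>0$ and the datum is $\delta$-close to $(1,0,M)$. Then choose $K$ large, and finally $\lambda$ large. This gives $\|\psi(t)\|_{d/2}>N$.
\end{proof}

\end{document}
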